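\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\medskip\noindent\textbf{Remark}.}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Moduli of sheaves on anticanonical surfaces]{The birational geometry of moduli spaces of sheaves on anticanonical rational surfaces}
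\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a rational surface whose anticanonical system is big, has positive dimension and contains a nodal curve. We prove that all moduli spaces of semistable torsion free sheaves on $X$ are of Fano type, for every polarization. In contrast, moduli spaces of rank two sheaves on a toric surface need not be Mori dream spaces.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a smooth complex projective rational surface, $H$ an ample divisor, and $M_H(v)$ the moduli space of Gieseker semistable sheaves with Chern character $v=(r,c_1,ch_2)$, where $r>0$. This paper asks how much of the positivity of $-K_X$ is inherited by $M_H(v)$.

Bertram, Martinez and Wang \cite{BMW} considered a Del Pezzo surface $X$ with $H=-K_X$ and $v$ primitive. They showed that $M_H(v)$, if non-empty and irreducible, is a smooth weak Fano variety and therefore a Mori dream space. For $X=\PP^2$ they related its minimal model program to Bridgeland wall crossing, extending \cite{ABCH}. On $\PP^2$ the effective cone was then computed in \cite{CHW}, and the correspondence with wall crossing was completed by Li and Zhao \cite{LZ}.

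For other surfaces and polarizations $-K_{M_H(v)}$ is often not nef, so one needs a more flexible notion. A normal projective variety $Y$ is \emph{of Fano type} if there is an effective $\Q$-divisor $\Delta$ with $(Y,\Delta)$ klt and $-(K_Y+\Delta)$ ample. Such a variety has a finitely generated Cox ring, and it is a Mori dream space when it is $\Q$-factorial \cite{BCHM}. If $X$ is of Fano type, then so are its Hilbert schemes of points. It is natural to expect the same in higher rank.

There is some evidence for this. Hilbert schemes on Del Pezzo and Hirzebruch surfaces are studied in \cite{BC}. Ryan \cite[Theorem 2.15]{Ry} carried the Mori dream property over to arbitrary Chern characters on Del Pezzo surfaces. The variation of the polarization is worked out for one rank two class in \cite{CCF}, following Mukai. Zhao proved that Hilbert schemes on blow-ups of $\PP^2$ at collinear points are log Fano, and asked about higher rank \cite[Question 8.6]{Zh}. We show that the expectation is correct for a class of surfaces of unbounded Picard number, and that it is false in general.

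The argument of \cite{BMW} identifies $-K_{M_H(v)}$ with J.~Li's determinant line bundle, which requires $H$ to be anticanonical. When $-K_X$ is not nef we use instead the Poisson structure defined by an anticanonical cycle of rational curves. We prove that its degeneracy divisor is log canonical, and that there are enough regular functions on the open symplectic leaf to perturb this divisor to a klt boundary. The counterexample comes from a Brill--Noether locus whose neighborhood is governed by the cotangent bundle of an intersection of two quadrics.

Our results are collected in the following theorem. The spaces $M_H(v)$ in it are normal, so their connected components are irreducible.

\begin{theorem}\label{main}
Let $X$ be a smooth projective rational surface, $H$ any ample divisor, and $v=(r,c_1,ch_2)$ any Chern character with $r>0$.
\begin{enumerate}
\item Suppose that $-K_X$ is big, that $h^0(-K_X)\ge2$, and that $|-K_X|$ contains a curve with at worst nodes. Then every component of $M_H(v)$ is of Fano type.
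\item The same holds if $X$ is any toric surface and $c_1\in r\Pic(X)$.
\item For each $\rho\ge12$ there is a smooth toric surface of Picard number $\rho$ with a divisor $B$ such that, for every $H$ and all $c_2\gg0$, the moduli space of rank two sheaves with $c_1=B$ is not a Mori dream space. Its anticanonical divisor is not big.
\end{enumerate}
In cases (1) and (2), if all semistable sheaves of class $v$ are stable, the components of $M_H(v)$ are smooth Mori dream spaces.
\end{theorem}

Part (1) covers all weak Del Pezzo surfaces. It covers the blow-ups of $\PP^2$ at any number of points on a line or a smooth conic, so it answers Zhao's question. Since $h^0(-K_X)\ge K_X^2+1$, it also covers all toric surfaces of Picard number at most $9$. None of its three hypotheses can be omitted (see the end of section 6), and the conclusion fails in rank zero already on $\PP^2$ \cite{Wo}. We do not settle all toric surfaces of Picard number $10$ and $11$, and we do not discuss whether the resulting birational models are Bridgeland moduli spaces.

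Section 2 contains a criterion for Fano type and some facts on vector bundles on curves. Section 3 treats the local structure and canonical class of $M_H(v)$, and the weak Del Pezzo case. In section 4 we construct a log canonical anticanonical divisor on an auxiliary moduli space. In section 5 we study the functions on its complement and prove parts (1) and (2). Part (3) is proved in section 6.

\section{Preliminaries}

From now on $X$ is a smooth projective rational surface with $|-K_X|\ne\emptyset$. Classes in $K(X)$ are determined by their Chern characters. A flat family over a smooth base is \emph{complete} if its Kodaira--Spencer maps are surjective. An open subset is \emph{large} if its complement has codimension at least two.

\subsection{Varieties of Fano type}
We use two standard facts.
\begin{enumerate}
\item[(F1)] Fano type is preserved by products, and by surjective morphisms onto normal projective varieties \cite[Corollary 5.2]{FG}.
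\item[(F2)] If $(Y,\Delta)$ is a projective klt pair with $K_Y+\Delta\sim_\Q0$ and $\Delta$ big, then $Y$ is of Fano type.
\end{enumerate}
For (F2), pass to a small $\Q$-factorialization and write $\Delta\sim_\Q A+\Delta'$ with $A$ ample and $\Delta'$ effective. Then use the boundary $(1-\epsilon)\Delta+\epsilon\Delta'$ and (F1).

\begin{lemma}\label{criterion}
Let $N$ be a smooth projective variety and $\Omega$ a rational top form with $\dv\Omega=-D$, where $D\ge0$. Let $U$ be a large open subset of $N\setminus D$. Assume:
\begin{enumerate}
\item[(a)] $\Omega$ has at most simple poles on every smooth birational model of $N$;
\item[(b)] every valuation ring of $\C(N)$ containing $\OO(U)$ has a center on a smooth, possibly non-complete, model on which $\Omega$ is regular;
\item[(c)] $\OO(U)$ has transcendence degree $\dim N$.
\end{enumerate}
Then $N$ is of Fano type.
\end{lemma}

\begin{proof}
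The space of valuation rings of $\C(N)/\C$ is compact in the constructible topology. Containing a given function is a closed condition, and the conclusion of (b) is an open condition. So there are $g_1,\dots,g_s\in\OO(U)$ such that the conclusion of (b) holds for all valuation rings containing the $g_i$. In particular, if $\Omega$ has a pole along a prime divisor on some model, then so does one of the $g_i$.

Choose a resolution $\widetilde N\to N$ on which $[1:g_1:\dots:g_s]$ is a morphism, and on which $\dv\Omega$ and the polar divisor $G_\infty$ of this system together have simple normal crossing support. A general combination $g$ of $1,g_1,\dots,g_s$ has divisor $G_0-G_\infty$, with $G_0$ smooth and transverse to that support. By (a), all coefficients of $-\dv\Omega+\epsilon(G_0-G_\infty)$ are less than $1$ for small $\epsilon>0$. Its image $D+\epsilon\dv g$ on $N$ is effective, because the poles of $g$ lie in $D$. This is a klt anticanonical boundary, and it is big by (c). Apply (F2).
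\end{proof}

\subsection{Bundles on a cycle}
On any projective curve, possibly non-reduced, the stack of rank $r$ bundles with determinant $L$ is irreducible. Indeed, for $m\gg0$ all members of a bounded family are extensions of $L((r-1)m)$ by $\OO(-m)^{r-1}$.

A \emph{cycle} is a nodal curve $C=C_1+\dots+C_k$, $k\ge2$, with smooth rational components and circular dual graph. It has $\omega_C\cong\OO_C$, and its line bundles of multidegree zero form a group $\Pic^0(C)\cong\C^*$.

Call a line bundle on $C$ \emph{alternating} if its degrees lie in $\{0,\pm1\}$ and are not all zero, and the non-zero degrees alternate in sign around $C$. Such a bundle has no cohomology. A section vanishes on the components of degree $-1$, then on those of degree $0$, and then at two points of each remaining component; and $\chi=0$.

\begin{lemma}\label{cycle}
\begin{enumerate}
\item If $\gcd(r,\deg L)=1$, the general rank $r$ bundle on $C$ with determinant $L$ is simple.
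\item Let $F$ be a simple bundle and $I\subsetneq C$ a connected subcurve, meeting the rest of $C$ in $x$ and $x'$. Then $\End(F|_I)\to\End(F_x)\oplus\End(F_{x'})$ is injective and $H^1(I,\sEnd F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to find one simple bundle of the given multidegree $(d_i)$, since we may twist by $\Pic^0(C)$. We use the construction by \'etale covers, as in \cite{BDG}. Extend $(d_i)$ periodically, and put
$$d=\deg L,\qquad S_j=d_1+\dots+d_j,\qquad \epsilon_j=\lfloor S_j/r\rfloor-\lfloor S_{j-1}/r\rfloor.$$
Let $L'$ be a line bundle of multidegree $(\epsilon_1,\dots,\epsilon_{rk})$ on the connected \'etale cover of $C$ of degree $r$, and let $F$ be its direct image. Since $0,d,\dots,(r-1)d$ represent all residues modulo $r$, Hermite's identity gives $\deg F|_{C_i}=S_i-S_{i-1}=d_i$.

If $g$ generates the covering group, then $\End F=\bigoplus_{l=0}^{r-1}H^0(L'^{-1}\otimes g^{l*}L')$. The $l$-th bundle has degrees $b_j-b_{j-1}$, where $b_j=\lfloor(S_j+ld)/r\rfloor-\lfloor S_j/r\rfloor$. For $l\ne0$ the $b_j$ take exactly two consecutive values, so this bundle is alternating. Hence $F$ is simple.

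For (2), an element of the kernel extends by zero to an endomorphism of $F$, so it vanishes. The second statement is Serre dual to the first, as $\omega_I=\OO_I(-x-x')$.
\end{proof}

\subsection{Bundles near $(-2)$-curves}

\begin{lemma}\label{ade}
Let $\gamma:X\to Y$ be a contraction of $(-2)$-curves, and $A$ the pull back of an ample divisor. Let $E$ be a very general member of a complete family of bundles on $X$. Assume that $\Hom(E,E\otimes K_X)=0$ on the complement of the exceptional curves. Then
$$H^1(X,\sEnd E)\longrightarrow H^1(\Gamma,\sEnd E|_\Gamma)$$
is injective for $\Gamma\in|mA|$ and $m\gg0$.
\end{lemma}

\begin{proof}
Since $K_X=\gamma^*K_Y$, Serre duality and Serre vanishing give
$$h^1(\sEnd E(-mA))=\operatorname{length}R^1\gamma_*\sEnd E\qquad(m\gg0).$$
We show that this is zero. By the hypothesis and duality on $Y$ we have $H^2(Y,\gamma_*\sEnd E)=0$. So $H^1(\sEnd E)$ surjects onto $H^0(R^1\gamma_*\sEnd E)$, and the family stays complete on every effective exceptional divisor. On such a divisor, the stack of bundles of given rank and multidegree is irreducible. By the theorem on formal functions, it is therefore enough to find, on the resolution of a complete rational double point, one bundle $V$ with $H^1(\sEnd V)=0$ for each rank $r$ and each value of $\mu=c_1/r$.

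Suppose $V$ is such a bundle and $T$ is an exceptional curve. Then $V|_T$ is rigid, so $V|_T\cong\OO(a)^{r-k}\oplus\OO(a+1)^k$. The kernel of $V\to\OO_T(a)^{r-k}$ is a bundle. It is rigid, being the image of $V$ under the inverse spherical twist by $\OO_T(a)$ \cite{ST}. Its slope is $\mu+(\mu\cdot T-a-1)T$. We may also twist by line bundles. So the set of slopes that occur is stable under the affine Weyl group.

We may thus assume that $\mu$ lies in the fundamental alcove. This means that $d_i=c_1\cdot T_i\ge0$ and $\sum n_id_i\le r$, where $\sum n_iT_i$ is the fundamental cycle. The tautological bundles $\mathcal R_i$ have rank $n_i$ and $c_1(\mathcal R_i)\cdot T_j=\delta_{ij}$, and $\OO\oplus\bigoplus\mathcal R_i$ is rigid \cite{AV,KV}. Take $V=\OO^{r-\sum n_id_i}\oplus\bigoplus\mathcal R_i^{d_i}$.
\end{proof}

\section{The Gieseker moduli}

In this section $r\ge2$.

\subsection{Local structure}
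Since $K_X\cdot H<0$, a semistable sheaf $E$ has $\Ext^2(E,E)=0$. So $M_H(v)$ is the good quotient of a smooth open subset $Q$ of a Quot scheme. It is normal, and smooth at stable sheaves. Let $\E$ be the universal sheaf on $X\times Q$. For $p\in X$ let $\PP(\E_p)\to Q$ parametrize the one-dimensional quotients of the fiber at $p$.

\begin{lemma}\label{points}
The general sheaf in each component of $Q$ is locally free. For distinct points $p_1,\dots,p_m$, the fiber product of the $\PP(\E_{p_j})$ over $Q$ is smooth, and the sheaves locally free at all $p_j$ form a large open subset of it.
\end{lemma}

\begin{proof}
We have $H^2(\sEnd E)=\Hom(E^{**},E^{**}\otimes K_X)^\vee=0$, so $\Ext^1(E,E)$ surjects onto $H^0(\E xt^1(E,E))$. A minimal presentation $\OO^l\to\OO^{r+l}$ of $E$ at $p$ extends locally to the family. Evaluation at $p$ gives a map $\Psi$ from a neighborhood of $[E]$ to $\Hom(\C^l,\C^{r+l})$. Its differential is induced by the surjection $\E xt^1(E,E)_p\to\Hom(\C^l,\C^{r+l})$. So $\Psi$ is smooth at $[E]$, and so is the product of these maps for several points.

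The non-injective matrices have codimension $r+1>\dim X$, which gives the first claim. The variety of pairs $(\Psi,[q])$ with $q\Psi=0$ is a vector bundle over a projective space, and in it the non-injective matrices have codimension $r$. This gives the second claim.
\end{proof}

The next lemma allows us to compute canonical divisors even when the strictly semistable locus is a divisor.

\begin{lemma}\label{codimone}
Let $M$ be a component of $M_H(v)$ containing a stable sheaf, and let $\Delta\subset M$ be a prime divisor. There is an \'etale map $V\to M$ whose image meets $\Delta$, induced by a family of simple semistable sheaves with bijective Kodaira--Spencer maps.
\end{lemma}

\begin{proof}
This is clear if $\Delta$ meets the stable locus. Otherwise let $\bigoplus_{i=1}^sE_i^{m_i}$ be a general point of $\Delta$, with the $E_i$ stable and distinct. By Luna's slice theorem, the moduli stack is modeled \'etale locally on $M$ by representations of dimension $(m_i)$ of the quiver with $n_{ij}=\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$ (compare \cite{LBP}). Stable sheaves correspond to simple representations, so these exist and the quiver is strongly connected.

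We have $\dim\Delta=\sum n_{ii}$ and $\dim M=1-\sum m_i^2+\sum n_{ij}m_im_j$. With $o_i=\sum_{j\ne i}n_{ij}m_j$, this gives
$$\sum_i\big[\,n_{ii}(m_i^2-1)+m_i(o_i-m_i)\,\big]=0 .$$
This is impossible for $s=1$, so $s\ge2$ and all $o_i\ge1$. If $n_{ii}=0$, then $o_i\ge m_i$, since the common kernel of the arrows leaving $i$ is a subrepresentation. If $n_{ii}>0$, the $i$-th term is at least $m_io_i-1$. Hence $o_i=m_i$ for all $i$, and $m_i=1$ if $n_{ii}>0$.

Ignore the loops. A vertex with minimal $m_i$ then has exactly one outgoing arrow, whose target has the same dimension. So the quiver is an oriented cycle with some loops, and the $m_i$ are equal. They equal $1$: we have seen this if there is a loop, and it holds for the simple representations of an oriented cycle. Now set all but one of the arrows of the cycle equal to $1$. These representations have only scalar endomorphisms, and they form a slice that maps isomorphically onto the quotient.
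\end{proof}

\subsection{Determinant line bundles and the canonical class}
For a flat family $\E$ of class $v$ on $X\times S$ and $u\in K(X)$, put $\lambda(u)=\det p_!(u\cdot\E)$, where $p$ is the projection to $S$ \cite[\S8.1]{HL}. A relation in $K(X)$ comes from finitely many exact sequences. It therefore gives an isomorphism of determinant bundles that is functorial in $\E$ and compatible with base change. The following is a form of the well-known computation in \cite[\S8.3]{HL} and \cite[\S3.3]{BMW}.

\begin{lemma}\label{canonical}
Put $u_K=v^\vee\cdot(1-[K_X])$. Then $\det R\mathcal Hom_p(\E,\E)\cong\lambda(u_K)$, also when $S$ is a stack.
\end{lemma}

\begin{proof}
A full exceptional collection $(E_i)$ on $X$ expresses $\E$ as an iterated extension of objects $E_i\boxtimes V_i$, with $V_i$ perfect on $S$. By Serre duality, both sides are $\bigotimes_i(\det V_i)^{\chi(v,E_i)-\chi(E_i,v)}$.
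\end{proof}

The class $u_K$ has rank zero, $c_1(u_K)=-rK_X$ and $\chi(u_K\cdot v)=0$. For a family of simple sheaves with $\Ext^2=0$ and bijective Kodaira--Spencer maps, the lemma says that $K_S=\lambda(u_K)$.

\subsection{The case of weak Del Pezzo surfaces}
Let $-K_X$ be nef and big, and let $M$ be a component of $M_H(v)$ containing a stable sheaf. In this subsection $\mu$ is the slope with respect to $-K_X$. The next lemma is an analogue of Schofield's theorem on Schur roots \cite{Sc}, proved with the filtered Ext groups of \cite{DLP}.

\begin{lemma}\label{schur}
A very general $E\in M$ is $\mu$-stable.
\end{lemma}

\begin{proof}
Otherwise $E$ has a filtration with $\mu$-semistable torsion free factors $G_1,\dots,G_s$, $s\ge2$, such that either the slopes $\mu_i$ strictly decrease, or $s=2$ and $\mu_1=\mu_2$. Since $K_X^2>0$, we have $\Ext^2(G_j,G_i)=0$ for $i\le j$, so $\Ext^2_-(E,E)=0$. Generic smoothness for the relative flag schemes shows that $\Ext^1_-(E,E)\to\Ext^1(E,E)$ is onto (see \cite[\S2.A]{HL} for the notation). Hence $\Ext^1_+(E,E)=0$ and $\sum_{i<j}\chi(G_i,G_j)\ge0$. By Riemann--Roch,
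$$\sum_{i<j}\chi(G_j,G_i)\ \ge\ \sum_{i<j}r_ir_j(\mu_i-\mu_j),\qquad r_i=\operatorname{rk}G_i .$$
The left side is the Euler characteristic of the complex of endomorphisms that strictly lower the filtration. This complex has no $H^2$, and it has no $H^0$ because $E$ is simple. So the left side is at most $0$. Therefore $s=2$, $\mu_1=\mu_2$ and $\Ext^1(G_2,G_1)=0$. Then $E$ splits, a contradiction.
\end{proof}

\begin{prop}\label{weak}
$M$ is of Fano type.
\end{prop}

\begin{proof}
Let $H'=-K_X+\epsilon H$ with $\epsilon>0$ small. Walls are locally finite in the positive cone \cite[\S4.C]{HL}. So $H'$-semistable sheaves of class $v$ are $\mu$-semistable, and $\mu$-stable ones are $H'$-stable. By Lemma \ref{schur}, $M$ shares a dense open set with a component $M'$ of $M_{H'}(v)$. Let $\mathcal M$ be the union of the corresponding open substacks of the stack of torsion free sheaves. By Lemmas \ref{codimone} and \ref{canonical}, a section of $\lambda(u_K)^{-n}$ on $\mathcal M$ gives sections of $-nK_M$ and $-nK_{M'}$ that agree generically.

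Let $\Gamma\in|-mK_X|$ be smooth, and let $G$ be a bundle of rank $l$ on $\Gamma$ with $\chi(G\cdot v)=0$. Then $r[G]=ml\,u_K$. The determinant of cohomology gives a section $\theta_G$ of $\lambda(G)^{-1}$ on $\mathcal M$, which is non-zero at $E$ exactly when $H^*(E\otimes G)=0$.

For $m\gg0$ and $\Gamma$ general, a $\mu$-(semi)stable sheaf restricts to a (semi)stable bundle on $\Gamma$ \cite[Theorem 5.2, Corollary 5.4]{La}. For each semistable bundle on $\Gamma$ some $\theta_G$ is non-zero \cite{Fa}. The $\theta_G$ are sections of ample bundles on the moduli space of bundles on $\Gamma$ with fixed determinant \cite{DN}. By Lemma \ref{ade}, whose hypothesis follows from $\mu$-stability, restriction to $\Gamma$ is generically finite on $M'$.

So for some $n$, finitely many powers of the $\theta_G$ span a subspace of $H^0(\mathcal M,\lambda(u_K)^{-n})$ that defines a generically finite morphism from $M'$ to a projective space. By Lemma \ref{codimone} the hyperplane class pulls back to $-nK_{M'}$. Thus $M'$ is $\Q$-Gorenstein. Being a reductive quotient of a smooth variety, it is klt \cite{Sch}.

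For a general $\theta$ in our subspace, $(M',\frac1n\dv\theta)$ is klt. The pair $(M,\frac1n\dv\theta)$ is defined by the same rational pluricanonical form $\theta^{-1}$, so it has the same discrepancies. Its boundary is effective and big, and (F2) applies.
\end{proof}

\section{A log canonical anticanonical divisor}

\subsection{An auxiliary moduli space}
We first replace $M_H(v)$ by a smooth fine moduli space on a blow-up, using elementary transformations as in \cite{Wa}.

\begin{lemma}\label{aux}
Let $r\ge2$ and let $M$ be a component of $M_H(v)$ containing a stable sheaf. Let $\beta:X'\to X$ be the blow-up of $m\ge1$ distinct points $p_j$, with exceptional curves $e_j$. Then there is a smooth projective variety $N$ surjecting onto $M$ with the following property.
\begin{enumerate}
\item[$(*)$] A large open subset $N^\circ\subset N$ carries a flat family of simple torsion free sheaves with $\Ext^2(E,E)=0$ and bijective Kodaira--Spencer maps, whose general member is locally free.
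\end{enumerate}
These sheaves live on $X'$, and have rank $r$ and first Chern class $\beta^*c_1-\sum e_j$.
\end{lemma}

\begin{proof}
Consider pairs $(E,q_1:E\to\C_{p_1})$ such that $E$ is semistable and $q_1$ is non-zero on every non-zero subsheaf with the same reduced Hilbert polynomial. These are the semistable framed modules of \cite{HLf} for a small constant parameter, and all of them are stable. So they have a projective fine moduli space. Let $N_1$ be its part over $M$. It surjects onto $M$, since its image contains the stable locus.

Let $N\to N_1$ parametrize one-dimensional quotients $q_j$ of $E$ at the other points. Then $N$ is a free quotient of an open subset of a component of the fiber product in Lemma \ref{points}. So $N$ is smooth and irreducible, and the locus $N^\circ$ where $E$ is locally free at all $p_j$ is large.

On $N^\circ$ put $E'=\ker(\beta^*E\to\bigoplus\OO_{e_j})$. In families, this is an equivalence from the data $(E,[q_j])$, with $E$ locally free at the $p_j$, to the sheaves with $E'|_{e_j}\cong\OO^{r-1}\oplus\OO(1)$. The inverse is given by $\beta^*E(-\sum e_j)=\ker(E'\to\bigoplus\OO_{e_j}^{r-1})$. The condition on $E'$ is open, so the Kodaira--Spencer maps are bijective.

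An endomorphism of $E'$ gives one of $E$ preserving $\ker q_1$. After subtracting a scalar, its image is killed by $q_1$, so it is zero. Finally, a map $E'\to E'\otimes K_{X'}$ extends across the $p_j$ to a map $E\to E\otimes K_X$, so it vanishes.
\end{proof}

Renaming $X'$ as $X$, our goal is the following statement. Its hypotheses are in force until the end of section 5.2.

\begin{prop}\label{key}
Let $N$ be a smooth projective variety with a family $\E$ on $X\times N^\circ$ as in $(*)$, of rank $r\ge2$. Let $C\in|-K_X|$ be a cycle with $\gcd(r,c_1\cdot C)=1$. Let $\pi:X\to\PP^1$ be a morphism with general fiber $f\cong\PP^1$, whose fiber $f_0$ over $0$ is supported on $C$. Assume that $r$ divides $c_1\cdot C_i$ for every multiple component $C_i$ of $f_0$. Then $N$ is of Fano type.
\end{prop}

\subsection{The open symplectic leaf}
For a simple torsion free sheaf $E$ with $\Ext^2(E,E)=0$, there is an exact sequence
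\begin{multline}\label{les}
0\to\C\to\End(E|_C)\to\Ext^1(E,E(-C))\xrightarrow{\ \Theta\ }\Ext^1(E,E)\\
\to\Ext^1_C(E|_C,E|_C)\to\C\to0 .
\end{multline}
By Serre duality $\Theta$ is a map $T^*N^\circ\to TN^\circ$. It is skew-symmetric, and it is the Poisson structure of Tyurin and Bottacin \cite{Bo}. Let $U\subset N^\circ$ be the open set where it is invertible.

\begin{lemma}\label{leaf}
$U$ is non-empty. After twisting $\E$ by a line bundle from $U$, there is an isomorphism $\psi:\E|_{C\times U}\to F\boxtimes\OO_U$, where $F$ is a simple bundle on $C$.
\end{lemma}

\begin{proof}
By \eqref{les}, $U$ is the locus where $E|_C$ is simple. If $E$ is locally free, the image of $\Ext^1(E,E)$ in $H^1(C,\sEnd E)$ is a hyperplane. It is the trace free part, because $H^1(\OO_X)=0$. So the restricted family is complete among bundles with fixed determinant, and $U\ne\emptyset$ by Lemma \ref{cycle}.

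On $U$ the Kodaira--Spencer map of $\E|_{C\times U}$ is zero by \eqref{les}. So the map from $U$ to the space of simple sheaves on $C$ \cite{AK} is constant, with value $F$ say. Twist by the inverse of the line bundle $p_*\mathcal Hom(F,\E|_{C\times U})$.
\end{proof}

Write $\dim N=2n$, $\omega=\Theta^{-1}$ and $\Omega=\omega^n$. Then $D=-\dv\Omega$ is the effective divisor of zeros of $\Theta^n$, and $U=N^\circ\setminus D$. We will check the three conditions of Lemma \ref{criterion}.

The form $\omega$ is defined for more general families. Call a flat family $\G$ over a smooth variety $V$ \emph{framed} if it is locally free (possibly zero) near $C\times V$, and its restriction to $C\times V$ is identified with a constant family. The Kodaira--Spencer class $\kappa(a)$ of a tangent vector then has a natural lift $\tilde\kappa(a)\in\Ext^1(G,G(-C))$. The formula
$$\omega_\G(a,b)=\tr\big(\tilde\kappa(a)\circ\kappa(b)\big)\in H^2(K_X)=\C$$
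defines a regular two-form on $V$, compatible with pull back. On $U$ we have $\kappa=\Theta\tilde\kappa$, so $\omega_\E=\omega$.

The form $\omega_\G$ is additive in exact sequences of framed families that are constant on $C$. Indeed, both classes then come from the filtered groups $\Ext^1_-$, and the trace of a filtered class is the sum of the traces on the graded pieces.

\begin{lemma}\label{lc}
$\Omega$ has at most simple poles on every smooth birational model of $N$.
\end{lemma}

\begin{proof}
We use the Serre construction, as in the comparison of two-forms in \cite[Chapter 10]{HL}. Replace $U$ by an affine open set of locally free sheaves, and take $m\gg0$. Choose $r-1$ everywhere independent sections of $F(m)$. They lift to $\E(m)$. Since $E(m)(-C)$ is globally generated, general lifts degenerate on a finite reduced subset of $X\setminus C$. After shrinking $U$ we get a sequence
$$0\to\OO^{r-1}\to\E(m)\to I_Z\otimes L\to0$$
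that is constant on $C$, with $L$ a line bundle and $Z\subset(X\setminus C)\times U$ finite \'etale over $U$.

Since $H^1(\OO_X)=0$, the forms of $\OO^{r-1}$ and $L$ vanish, so $\omega=-\omega_{\OO_Z\otimes L}$. On a finite \'etale cover of $U$, the scheme $Z$ splits into graphs of maps $z_i$ to $X\setminus C$. There $\omega$ is a constant multiple of $\sum z_i^*\omega_0$, where $\omega_0$ is the two-form on $X$ with divisor $-C$.

As $C$ is nodal, $\omega_0$ is a logarithmic form. Pull backs, sums and products of logarithmic forms are logarithmic. So the pull back of $\Omega$ has at most simple poles on all models of the cover. The same holds for $\Omega$, because a finite cover multiplies $1+\operatorname{ord}\Omega$ by the ramification index.
\end{proof}

\section{Regular functions on the open leaf}

\subsection{Trivialization near a fiber}
Let $I_0$ be the support of $f_0$, and $C^h$ the union of the components of $C$ that dominate $\PP^1$. Since $C\cdot f=2$, the map $C^h\to\PP^1$ is finite of degree two. Its fiber over $0$ consists of the two points $x,x'$ where $I_0$ meets the rest of $C$. Fix a locally free sheaf $E_*\in U$.

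\begin{lemma}\label{near}
There are $d\ge0$ and $P\in H^0(\PP^1,\OO(d))\otimes\OO(U)$ with $P(0)=1$, and an isomorphism $\phi:E_*\boxtimes\OO_U\to\E$ over the open set $\{P\ne0\}\subset X\times U$.
\end{lemma}

\begin{proof}
If $I_0\le Z<f_0$, then $Z\cdot(f_0-Z)=-Z^2>0$. So $Z\cdot C_i>0$ for some component $C_i$ of $f_0-Z$, and adding $C_i$ to $Z$ changes $\chi(\OO_Z)$ by $1-Z\cdot C_i\le0$. Pass from $I_0$ to $f_0$ in this way. As $\chi(\OO_{I_0})=\chi(\OO_{f_0})=1$, we have $Z\cdot C_i=1$ at each step. Thus the kernel of $\OO_{f_0}\to\OO_{I_0}$ is filtered by sheaves $\OO_{C_i}(-1)$, with $C_i$ a multiple component of $f_0$.

On such a component $F$ is rigid by Lemma \ref{cycle} and has degree divisible by $r$, so $\sEnd F|_{C_i}$ is trivial. Using Lemma \ref{cycle} again, we get for all $E\in U$
\begin{equation}\label{fiber}
R\Gamma(f_0,E_*^\vee\otimes E)=R\Gamma(I_0,\sEnd F)=\End(F|_{I_0})=:V_0 .
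\end{equation}
Moreover $V_0$ embeds in $\End(F_x)\oplus\End(F_{x'})$, the fiber of $\pi_*(\sEnd F|_{C^h})$ at $0$. Extend a left inverse of this embedding to a map $\pi_*(\sEnd F|_{C^h})\to V_0\otimes\OO_S$ on an affine neighborhood $S$ of $0$. Composing with restriction to $C^h$, we obtain
$$\alpha:R\pi_*(E_*^\vee\otimes\E)\longrightarrow V_0\otimes\OO_{S\times U},$$
which is a quasi-isomorphism along $0\times U$.

The cone of $\alpha$ is locally given by a square matrix. So $\alpha$ is a quasi-isomorphism outside a divisor disjoint from $0\times U$. There put $\phi=\alpha^{-1}(\mathrm{id})$. Its determinant is a function pulled back from the base, with no zeros on $0\times U$. Where it is non-zero, $\phi$ is an isomorphism in codimension one from a bundle to a torsion free sheaf, hence an isomorphism.

The set we have removed, together with $(\PP^1\setminus S)\times U$, is a divisor in $\PP^1\times U$ disjoint from $0\times U$. Its line bundle is therefore $\OO(d)\boxtimes\OO_U$. Take $P$ to be its normalized equation.
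\end{proof}

For $k\gg0$ put $E^\pm=E_*(\pm kdf)$. Then $P^k\phi$ and $P^k\phi^{-1}$ extend over $X\times U$ to fiberwise injective maps
\begin{equation}\label{sandwich}
E^-\boxtimes\OO_U\xrightarrow{\ j'\ }\E\xrightarrow{\ j\ }E^+\boxtimes\OO_U,\qquad jj'=P^{2k}.
\end{equation}

We also need positive divisors supported on $C$. Let $I\subset C$ be a connected subcurve containing $I_0\cup C^h$. Start with the nef divisor $f_0$, and repeatedly add a small multiple of a component of $I$ on which the current divisor is positive. This gives a nef and big divisor
$$A_I=\sum_{C_i\subset I}a_iC_i,\qquad a_i>0,$$
which is positive on every component of $C$ meeting $I$. The boundary $C-\epsilon A_C$ shows that $X$ is of Fano type. So after rescaling we may assume that each $A_I$ is integral and base point free.

\subsection{Extension over valuation rings}

\begin{lemma}\label{val}
Condition (b) of Lemma \ref{criterion} holds.
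\end{lemma}

\begin{proof}
Let $R\supset\OO(U)$ be a valuation ring of $\KK=\C(U)$, with maximal ideal $\mathfrak m$. By properness of the Quot scheme, $j(\E_\KK)$ extends to a subsheaf $\G\subset E^+_R$ with flat quotient. Its fibers are torsion free. We claim that $\psi$ extends to an isomorphism $\G|_{C_R}\to F_R$.

\emph{Step 1: the locus $P\ne0$.} By flatness $\G$ contains $P^{2k}E_R^-$, so $\G=E_R^+$ where $P\ne0$. The restrictions of $j$ and $j'$ to $C\times U$ are maps between constant families. Their coefficients lie in $\OO(U)$, so they are defined over $R$. By \eqref{sandwich}, $\psi$ extends to an isomorphism on $C_R\cap\{P\ne0\}$. This set contains $y\times\Spec R$ for all $y\in I_0$ and all but finitely many $y\in C^h$.

\emph{Step 2: regular components.} Fix $l\gg0$. For each $i$, the map $\psi$ gives an invertible matrix $\psi_i$ over $\KK$, with respect to bases of the free $R$-modules $H^0(\G|_{C_i}(l))$ and $H^0(F|_{C_i}(l))\otimes R$. Call $C_i$ \emph{regular} if $\psi_i$ has entries in $R$. Equivalently, $\psi$ extends to a map $\G|_{C_i}\to F_R|_{C_i}$.

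If $C_i$ is not regular, then for some $c\in\mathfrak m$ the map $c\psi$ extends and is non-zero modulo $\mathfrak m$. Hence
\begin{equation}\label{pole}
\psi(\G_y)\not\subset F_y\otimes R\quad\text{for all but finitely many }y\in C_i(\C).
\end{equation}
By Step 1, the components of $I_0\cup C^h$ are regular. Let $I$ be the largest connected union of regular components containing them.

\emph{Step 3: a supply of functions.} Take a general $\Gamma\in|A_I|$. Then $\Gamma$ is smooth and connected and dominates $\PP^1$. We may assume that $\G$ is locally free along $\Gamma$, and that $\Gamma$ avoids the exceptional points in \eqref{pole}. Let $L$ be a line bundle of large degree on $\Gamma$. In $K(X)$,
$$[L]=\sum a_i[\OO_{C_i}(l)]+b[\OO_x]$$
for some integer $b$. So the vector bundle $\mathcal V=p_*(\E|_\Gamma\otimes L)$ on $U$ satisfies
$$\det\mathcal V\cong\bigotimes_i\big(\det p_*\E|_{C_i}(l)\big)^{a_i}\otimes(\det\E_x)^b .$$
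The right side is trivialized by $\psi$. Let $\zeta$ be the resulting generator of $\det\mathcal V$. The same isomorphism holds for $\G$, and $\psi$ is invertible over $R$ at $x$. Thus the determinant of the lattice $\mathcal V_R=H^0(\G|_\Gamma\otimes L)$ is generated by $\delta\zeta$, where
$$\delta=\prod_{C_i\subset I}(\det\psi_i)^{a_i}\in R .$$

Now $j$ and $\psi$ define a map to a trivial bundle,
\begin{equation}\label{ev}
\mathcal V\longrightarrow\Big(H^0(E^+|_\Gamma\otimes L)\oplus\bigoplus_{y\in\Gamma\cap C}F_y\otimes L_y\Big)\otimes\OO_U .
\end{equation}
Its maximal minors, taken with respect to $\zeta$, are regular functions on $U$ and so lie in $R$. With respect to a basis of $\mathcal V_R$ they therefore lie in $\delta R$.

\emph{Step 4: conclusion.} In this basis the first block of \eqref{ev} has entries in $R$. It is injective modulo $\mathfrak m$ by Step 1, so one of its maximal minors is a unit. Hence $\delta$ is a unit. By Cramer's rule the second block also has entries in $R$. Since $\mathcal V_R$ generates $\G|_\Gamma\otimes L$, we get $\psi(\G_y)\subset F_y\otimes R$ for all $y\in\Gamma\cap C$.

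By \eqref{pole}, every component meeting $\Gamma$ is regular. This includes all components meeting $I$, so $I=C$. As $\delta$ is a unit, every $\psi_i$ is invertible over $R$. So $\psi$ is an isomorphism on each $C_i\times\Spec R$. It follows that $\G$ is locally free along $C_R$, and these isomorphisms glue. This proves the claim.

The framed family $\G$ descends to a finitely generated subring $R_0\subset R$ with fraction field $\KK$. The ring $R$ has a center on a resolution of $\Spec R_0$. On this resolution $\omega=\omega_\G$ is regular, and hence so is $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{lc} and \ref{val}, it remains to check condition (c) of Lemma \ref{criterion}. The curves orthogonal to $A_C$ are disjoint from $C$, so they are $(-2)$-curves in fibers of $\pi$. Let $E\in U$ be locally free. By \eqref{fiber} with $E_*=E$ and semicontinuity, $E$ is rigid on a general fiber $f$. Hence $H^0(f,\sEnd E\otimes K_X)=0$, and Lemma \ref{ade} applies.

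After rescaling $A_C$, the family $\E|_\Gamma$ therefore has generically injective Kodaira--Spencer map for general $\Gamma\in|A_C|$. The maximal minors of the first block of \eqref{ev} are regular functions on $U$. For general $E$ they determine the subspace $H^0(E|_\Gamma\otimes L)$ of $H^0(E^+|_\Gamma\otimes L)$, and hence the sheaf $E|_\Gamma\otimes L$ that it generates. So these functions define a generically finite map.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}
We first describe the surfaces. In case (1), if $|-K_X|$ has no fixed component, then $X$ is weak Del Pezzo. Otherwise its general member $C$ is nodal, connected and reducible, with trivial dualizing sheaf. So $C$ is a cycle, and a moving component $C_1$ has $C_1^2\ge0$. Blowing up $C_1^2$ general points of $C_1$ turns it into a smooth fiber of a ruling.

In case (2) we may assume $X\ne\PP^2$. Then $X$ has a toric ruling, with a fiber supported on the toric boundary $C$. In all cases $X$ is of Fano type, by the end of section 5.1 and (F1). Now let $M$ be a component of $M_H(v)$.

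\emph{Rank one.} Here $M=X^{[n]}$. A log Fano boundary on $X$ induces one on the symmetric product $X^{(n)}$, since $X^n\to X^{(n)}$ is \'etale in codimension one. The Hilbert--Chow morphism is crepant. So the pull back is a klt boundary $\Delta$ on $M$ with $-(K_M+\Delta)$ nef and big, and $M$ is of Fano type.

\emph{Rank $r\ge2$, when $M$ contains a stable sheaf.} The weak Del Pezzo case is Proposition \ref{weak}. In the other cases, blow up the points chosen above, if any, and further general points of a horizontal component of $C$. Choose their total number $m\ge1$ so that $\gcd(r,c_1\cdot C-m)=1$. The strict transform of $C$ is an anticanonical cycle, and the sheaves of Lemma \ref{aux} have degree $c_1\cdot C-m$ on it. The fiber $f_0$ is reduced in case (1), and the degrees on its components are divisible by $r$ in case (2). By Proposition \ref{key}, $N$ is of Fano type, and by (F1) so is $M$.

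\emph{The remaining components.} Decompose a general point of $M$ into stable summands. This shows that $M$ is the image, under direct sum, of a product of components that contain stable sheaves. We conclude by (F1), provided that in case (2) the summands again satisfy the divisibility condition.

To see this, let $E$ be a general semistable sheaf over $M$. We have $\Ext^2(E,E(-C_i))=\Hom(E,E(C_i-C))^\vee=0$. So $E|_{C_i}$ is general, hence equal to $\OO(c_1\cdot C_i/r)^r$. A saturated subsheaf $E'$ of rank $r'$ then satisfies $c_1(E')\cdot C_i/r'\le c_1\cdot C_i/r$ for all $i$. The class $H$ is a combination of all the $C_i$ with positive rational coefficients. So the terms of a Jordan--H\"older filtration have $c_1(E')/r'=c_1/r$, as required. \qed

\section{Some examples in rank two}

\subsection{The surfaces}
Let $\ell_1,\dots,\ell_4$ be the toric boundary curves of $\PP^1\times\PP^1$ in cyclic order, with $\ell_2$ and $\ell_4$ in the fiber class $f$. For each $i$, blow up the corner $\ell_i\cap\ell_{i+1}$ and then infinitely near points on the strict transform of $\ell_i$. Make three blow-ups in all for $i=1,3$, and two for $i=2,4$.

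The result is a toric surface $X_0$ of Picard number $12$. Put $B=f-K_{X_0}$. The fourteen boundary curves consist of the following pattern, repeated twice.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$C_i^2$&$-4$&$-1$&$-2$&$-2$&$-3$&$-1$&$-2$\\
\hline
$B\cdot C_i$&$-1$&$1$&$0$&$0$&$-1$&$1$&$0$\\
\hline
\end{tabular}
\end{center}

Let $X$ be $X_0$ or any smooth toric blow-up of it, with boundary $C$, and write $B$ also for the pull back. Then $B^2=2$, $K_X\cdot B=0$, and $\pm B|_C$ are alternating. Consequently
$$H^*(X,B+K_X)\cong H^*(X,B)\cong H^*(X_0,f)=\C^2,$$
concentrated in degree zero. In suitable trivializations over the torus $X\setminus C$, the sections of both $B$ and $B+K_X$ are spanned by $1$ and a coordinate $z$ on the base of the ruling.

Fix an ample $H$ and $n\gg0$. Let $M=M_H(v)$, where $v$ has rank two, $c_1=B$ and $c_2=n$. It is irreducible \cite[Theorem 9.4.3]{HL}. Let $U\subset M$ be the set of $\mu_H$-stable sheaves with
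$$E|_C\cong\tau\oplus(B\otimes\tau^{-1})\quad\text{for some }\tau\in\Pic^0(C)=\C^* .$$
All Ext groups between the two summands vanish, so the decomposition deforms uniquely. Thus $U$ is open and $\tau:U\to\C^*$ is a morphism. It is non-constant by \eqref{les}, since $\Ext^1_C(E|_C,E|_C)=\C^2$.

\subsection{A Brill--Noether locus}
Let $Z=\{p_1,\dots,p_n\}\subset X\setminus C$ be general, and put $z_i=z(p_i)$. By Serre duality, the extensions
\begin{equation}\label{ext}
0\to\OO_X\to E\to I_Z(B)\to0
\end{equation}
are parametrized by
$$W=\Big\{\xi\in\C^n:\ \sum\xi_i=\sum z_i\xi_i=0\Big\},$$
and $E$ is locally free at $p_i$ if and only if $\xi_i\ne0$. Let $\PP^\circ$ be the large open subset of the space of lines in $W$ where at most one $\xi_i$ vanishes.

The sheaves in $\PP^\circ$ are $\mu_H$-stable. Indeed, a destabilizing line bundle in $E^{**}$ would give a curve of $H$-degree at most $B\cdot H/2$ through $n-1$ general points, which is impossible for $n\gg0$. Since \eqref{ext} splits on $C$, they lie in $U$.

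We have $h^0(E)=1$, $H^2(E)=0$ and
$$H^1(E)=H^1(I_Z(B))=T:=\C^n/\langle(1,\dots,1),(z_1,\dots,z_n)\rangle .$$
Write $\delta_i\in T$ for the images of the basis vectors. The Petri map $\Ext^1(E,E)\to H^1(E)$ is onto, because $\Ext^2(I_Z(B),E)=\Hom(E,I_Z(B+K_X))^\vee=0$. So the locus $\{h^0\ne0\}$ is smooth at $E$, of codimension $n-2$ in $M$.

As $\dim M=4n-5$, this locus has dimension $3n-3$. The sheaves \eqref{ext}, with $Z$ varying, form an injective family of the same dimension. So they fill an open subset $\Pi$ of it. The universal extension on $\PP^\circ$ has subsheaf $\OO_X\boxtimes\OO(1)$ and constant quotient. Therefore
\begin{equation}\label{normal}
N_{\Pi/M}|_{\PP^\circ}=T\otimes\OO(-1),\qquad \lambda(u)|_{\PP^\circ}=\OO\big(-\tfrac12c_1(u)\cdot B\big)
\end{equation}
for every $u$ of rank zero with $\chi(u\cdot v)=0$.

Let $\partial$ be the locus of $\mu_H$-stable sheaves with $E^{**}/E$ of length one. It is a smooth divisor, by the local description in the proof of Lemma \ref{points}. It is a $\PP^1$-fibration, whose fibers $e=\PP(E^{**}_p)$ are obtained by varying the quotient at the singular point $p$. If $p\notin C$ and $e$ meets $U$, then $e\subset U$. For $u$ of rank zero, $\lambda(u)$ has degree zero on $e$. So $K_M\cdot e=0$ by Lemma \ref{canonical}, and $\partial\cdot e=-2$ by adjunction.

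Let $o\in\PP^\circ$ be a point with $\xi_b=0$. In local coordinates $t_1,t_2$ at $p_b$, the extension \eqref{ext} is presented by the column $(t_1,t_2,\xi_b)$. So $\PP^\circ$ meets $\partial$ transversally at $o$.

The sheaf $E$ at $o$ is the kernel of the quotient $E^{**}\to\C_{p_b}$ that kills the section. When this quotient moves, the obstruction to extending the section lies in the image of the injection $H^0(\C_{p_b})\to H^1(E)$, and is non-zero. So the tangent line of the fiber $e$ through $o$ maps onto $\C\delta_b$ in the normal space $T$.

\begin{lemma}\label{formal}
Let $\widehat M$ be the formal neighborhood of $e$. A line bundle of degree zero on $e$ is trivial on $\widehat M$. There are formal coordinates $(h,\eta,w',w'')$ at $o$ such that:
\begin{enumerate}
\item $\partial=\{h=0\}$ and $\Pi=\{\eta=w''=0\}$;
\item the tuples $w'$ and $w''$ are constant on the fibers of $\partial$;
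\item every function on $\widehat M$ is a power series in $h,h\eta,h\eta^2,w',w''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal bundle of $e$ is the sum of $\OO(2)$ and a trivial bundle. Its symmetric powers have no $H^1$. This gives the first statement, and allows us to lift sections order by order.

Lift a basis of $H^0(e,\OO(2))$, vanishing to orders $0,1,2$ at $o$, to $a_0,a_1,a_2\in H^0(\widehat M,\OO(-\partial))$. Lift a basis of the trivial summand to a tuple $w$ of functions. Passing to associated graded rings shows that these topologically generate the complete local ring $\mathcal A=H^0(\widehat M,\OO)$. It also shows that the $a_ia_j$ generate the module $H^0(\widehat M,\OO(-2\partial))$.

For a monomial basis we thus have $a_0a_2-a_1^2=\sum u_{ij}a_ia_j$, with the $u_{ij}$ in the maximal ideal. A non-degenerate quadratic form over $\mathcal A$ is equivalent to its reduction. So after a linear change of the $a_i$, congruent to the identity, we have $a_0a_2=a_1^2$. Put $h=a_0$ and $\eta=a_1/a_0$. Then $(h,\eta,w)$ are coordinates at $o$ satisfying (2) and (3).

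Since $\Pi$ is transverse to $\partial$ and not tangent to $e$, we can split $w=(w',w'')$ so that $(h,w')$ are coordinates on $\Pi$. Subtract from $\eta$ and $w''$ their restrictions to $\Pi$, written as series in $(h,w')$. This gives (1) and preserves (2) and (3).
\end{proof}

We use the following theorem of Beauville, Etesse, H\"oring, Liu and Voisin.

\begin{theorem}[\cite{BEHLV}]\label{quadrics}
Let $Y$ be a smooth complete intersection of two quadrics, with $\dim Y\ge2$. Then $\bigoplus_aH^0(Y,\Sym^aT_Y)$ is a polynomial ring in $\dim Y$ variables.
\end{theorem}

It follows that
\begin{equation}\label{vanish}
H^0(Y,\Sym^aT_Y\otimes\OO(-k))=0\qquad\text{for }a\ge0,\ k>0 .
\end{equation}
Indeed, a non-zero section would have $a>0$, and its products with forms of degree $k$ would generate a field of transcendence degree $\dim Y+1$.

\begin{prop}\label{nosections}
If $u$ has rank zero, $\chi(u\cdot v)=0$ and $c_1(u)\cdot B>0$, then $H^0(U,\lambda(u))=0$.
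\end{prop}

\begin{proof}
Suppose that a non-zero section vanishes to order $a\ge0$ along $\Pi$, and put $k=\frac12c_1(u)\cdot B$. By \eqref{normal}, its leading term along a general $\PP^\circ$ is a non-zero polynomial $\sigma(\xi,\nu)$ on $W\times T$ of bidegree $(a-k,a)$.

Let $Y\subset\PP^{n-1}$ be defined by $\sum x_i^2=\sum z_ix_i^2=0$. It is smooth because the $z_i$ are distinct. Let $\widehat Y$ be its punctured affine cone. Consider the non-zero rational function
$$g(x,y)=\sigma\Big((x_1^2,\dots,x_n^2),\ \sum_i\frac{y_i}{x_i}\,\delta_i\Big)$$
on $\widehat Y\times\C^n$. It depends only on $y$ modulo $(x_i)$ and $(z_ix_i)$, so it is a function on $T^*\widehat Y$.

We claim that $g$ has no pole along $x_b=0$. In the coordinates of Lemma \ref{formal}, $\sigma$ is a sum of terms $c\,(d\eta)^j(dw'')^\alpha$, where $c$ is divisible by $h^{\lceil j/2\rceil}$. After our substitution, $h$ is a unit times $x_b^2$, and $d\eta(\nu)$ has at most a simple pole. The functions $dw''(\nu)$ are regular, because $dw''(\delta_b)$ vanishes where $h=0$. So each term is regular, and $g$ is a regular function on $T^*\widehat Y$.

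The bidegree of $g$ is $(a-2k,a)$. Divide $g$ by the highest possible power of the fiberwise linear form $\sum x_iy_i$. Then restrict it to the subbundle $\sum x_iy_i=0$, which is the pull back of $T^*Y$. We obtain a non-zero section of $\Sym^{a'}T_Y\otimes\OO(-2k)$ for some $a'$, contradicting \eqref{vanish}.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (3)}
Let $\mathcal L=\lambda(u_1)$ be J.~Li's determinant line bundle. Here $u_1$ has rank zero, $\chi(u_1\cdot v)=0$ and $c_1(u_1)=-2H$. It is nef and big, since a multiple defines the morphism to the Donaldson--Uhlenbeck compactification \cite{Li}, \cite[\S8.2]{HL}. We have $H\cdot B>0$ and $K_X\cdot B=0$. So Lemma \ref{canonical} and Proposition \ref{nosections} give
\begin{equation}\label{nobig}
H^0\big(U,\OO(-jK_M)\otimes\mathcal L^{-k}\big)=0\qquad\text{for }j\ge0,\ k>0 .
\end{equation}
Hence $-K_M$ is not big. The case $j=0$ shows that the divisorial part $D$ of $M\setminus U$ is not big either.

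Suppose that $M$ is a Mori dream space. By \cite[Proposition 1.11]{HK}, the $D$-minimal model program gives a birational contraction $M\dashrightarrow M^+$ on which the transform $D^+$ is semiample. Each step is an isomorphism off the transform of $D$, so $U$ is a large open subset of $M^+\setminus D^+$. The general fiber of the fibration defined by $D^+$ has positive dimension and misses $D^+$, and $U$ is large in it. Cutting by hyperplanes, we find a complete curve in $U$ through a very general point.

Let $\Sigma$ be its normalization. Since $\mathcal L$ is big, $\mathcal L\cdot\Sigma>0$. The function $\tau$ is constant on $\Sigma$, and we may assume that its value is not a root of unity. We finish with a non-torsion argument, in the spirit of the classical one for nine points on a cubic (compare \cite{CLTU}).

There is a universal family $\E$ on $X\times\Sigma$, and
$$\E|_{C\times\Sigma}\cong(\tau\boxtimes N_1)\oplus\big((B\otimes\tau^{-1})\boxtimes N_2\big)$$
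for line bundles $N_i$ of degrees $d_i$. The determinant of the derived direct image of $\E$ on $X$ restricts on $C$ to $\tau^{d_1-d_2}\otimes B^{\chi(N_2)}$. So $\tau^{d_1-d_2}$ extends to a line bundle on $X$. This extension has degree zero on all $C_i$, so it is trivial. Hence $d_1=d_2$.

The $C_i$ generate $\Pic(X)$, so $u_1$ is a combination of classes of sheaves on $C$. Therefore
$$\mathcal L\cdot\Sigma=d_1\,\chi(u_1)+d_2\,\chi(u_1\cdot[B])=d_1\,\chi(u_1\cdot v)=0 ,$$
a contradiction. \qed

\begin{remark}
These examples show that the hypothesis $h^0(-K_X)\ge2$ cannot be omitted from Theorem \ref{main}(1), nor the divisibility from (2). The other two hypotheses of (1) are needed already for $M_H(1,0,-1)=X$. For bigness, take a rational elliptic surface.

For the nodal curve, blow up three points on each of four fibers of the Hirzebruch surface $\mathbb F_3$, away from the negative section $S$. Let $f_i$ be the strict transforms of these fibers. Then $-K_X\sim2S+f+\sum f_i$ is big and moves. Suppose $-(K_X+\Delta)$ is nef, where $\Delta\ge0$ has coefficients $a$ on $S$ and $b_i$ on $f_i$. Intersecting with $f_i$ and $S$ gives $3b_i\ge1+a$ and $3a\ge1+\sum b_i$. So $a\ge7/5$, and $X$ is not of Fano type.
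\end{remark}

\end{document}
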